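\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\co}{\diamond}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Ph}{Ph}
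\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title[Representing cosmash associative categories]{A representation theorem\\ for cosmash associative categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a small semi-abelian category has an associative \emph{cosmash product} if and only if it admits a conservative functor, preserving finite sums and split extensions, to the category of commutative associative algebras in a symmetric monoidal abelian category. Such a functor turns cosmash products into tensor products. No base field, addition or underlying set is assumed. An example shows that ``conservative'' cannot be replaced by ``faithful''. We also determine the cosmash associative varieties of groups, and give a cosmash associative variety of algebras over a finite field which is neither commutative nor associative.
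\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Why should an associative cosmash product have anything to do with commutative algebra? Reimaa, Van der Linden and Vienne~\cite{RVV} proved that the commutative associative algebras form the only non-abelian operadic variety of algebras over a field which is cosmash associative. Outside that setting they record further examples, such as Boolean rings and, following Janelidze, differential graded rings. They ask what else exists beyond algebras over a field, whether the last example belongs to a general pattern, and what happens for varieties of groups.

This article gives the general pattern, for all semi-abelian categories~\cite{JMT}. Let $\cA$ be an abelian category with a biadditive symmetric monoidal structure, and write $\CA(\cA)$ for the category of commutative associative algebras in $\cA$, no unit being required. Theorem~\ref{main} says the following.
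\begin{quote}
\emph{A small semi-abelian category is cosmash associative if and only if it admits a functor to some $\CA(\cA)$ which preserves finite sums and split extensions, and which reflects isomorphisms.}
\end{quote}
So in the semi-abelian context, every associative cosmash product owes its associativity to a tensor product of commutative algebras. In~\cite{RVV} the linear structure is given and the identities are to be found. Here the linear structure itself has to be extracted from the condition.

\subsection{Cosmash products and tensor products}
The condition is dual to one introduced by Carboni and Janelidze~\cite{CJ}, who observed that the cosmash product of commutative rings is their tensor product. Cosmash products later became a basis for commutator theory~\cite{MM,HV}. Their associativity is studied further in Vienne's thesis~\cite{Vienne} and, for Heyting semilattices, in~\cite{GGHVV}. Deval, Hartl and Van der Linden~\cite{DHV} work in the direction opposite to ours: they realise a given tensor product as a cosmash product.

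A candidate for our functor is easy to write down: it is the universal functor which sends split extensions to direct sums. This idea is borrowed from Higson's description of $KK$-theory~\cite{Higson}. The problem is that such a universal construction might collapse, and most of the text is spent proving that it reflects isomorphisms. Some collapse does occur, since it can send a non-zero morphism to zero (Example~\ref{not faithful}).

\subsection{Structure of the text}
Section~\ref{S2} sets up a calculus of commutators, and Section~\ref{S3} the resulting nilradical. We then need enough functors which send split extensions to direct sums. Section~\ref{S4} constructs a family of them, which plays the role of generic points. Section~\ref{S5} describes the morphisms which the right exact ones fail to detect. In Section~\ref{S6} we prove that a morphism inverted by all of them is a monomorphism. Section~\ref{S7} prepares a cohomological argument, used in Section~\ref{S8} to prove that it is an isomorphism. The main theorem follows in Section~\ref{S9}. Section~\ref{S10} contains the examples and the case of groups, and Section~\ref{S11} some closing comments.

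\section{Cosmash products and the Higgins commutator}\label{S2}

We use the basic theory of semi-abelian categories~\cite{BB} freely. Normal subobjects are called \defn{ideals}, and $\gen{K}$ is the ideal generated by a subobject $K$. A \defn{split extension} $K\to E\rightleftarrows B$ consists of a morphism $p\colon E\to B$, a section $s$ and a kernel $k$ of $p$; we call $k$ a \defn{split kernel}. It amounts to an idempotent $sp$ on $E$.

The \defn{cosmash product} $X\co Y$ is the kernel $\iota$ of $X+Y\to X\times Y$. Writing $Y\flat X$ for the kernel of $X+Y\to Y$, we have split extensions
\begin{equation}\label{flat}
Y\flat X\to X+Y\rightleftarrows Y,\qquad X\co Y\to Y\flat X\rightleftarrows X.
\end{equation}
The object $X\co Y\co Z$ is the intersection of the kernels of the three commuting idempotents on $X+Y+Z$ which kill one summand. The category is \defn{cosmash associative} when the canonical map $(X\co Y)\co Z\to X+Y+Z$ is always an isomorphism onto $X\co Y\co Z$. By symmetry, the same then holds for $X\co(Y\co Z)$.

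\begin{definition}
A functor $T$ to a preadditive category is \defn{split exact} if for each split extension there is a (necessarily unique) $r$ such that $r\circ Tk=1$ and $Tk\circ r+T(sp)=1$.
\end{definition}

For an abelian codomain this means that $T$ preserves split extensions: it is \emph{protoadditive}~\cite{EG}. By~\eqref{flat}, we then have
\begin{equation}\label{sum}
T(X+Y)\cong TX\oplus TY\oplus T(X\co Y).
\end{equation}

\begin{lemma}\label{ind}
If $\cC_0$ is a small cosmash associative semi-abelian category, then $\Ind(\cC_0)$ is semi-abelian and cosmash associative.
\end{lemma}
\begin{proof}
The category $\Ind(\cC_0)$ is locally finitely presentable, so filtered colimits commute with finite limits, and the embedding of $\cC_0$ preserves finite limits and colimits. Since $\cC_0$ is finitely cocomplete, any diagram in $\Ind(\cC_0)$ indexed by a finite category is a filtered colimit of such diagrams in $\cC_0$~\cite{Meyer}. Applied to cospans, this gives pullback-stable image factorisations. Applied to split epimorphisms, it shows that $K+B\to E$ is a regular epimorphism for each split extension, which is protomodularity. Applied to triples of objects, it gives cosmash associativity. Finally, an equivalence relation is a filtered colimit of reflexive graphs in $\cC_0$, hence of their images. These are kernel pairs, because $\cC_0$ is exact Mal'tsev. So their colimit is a kernel pair.
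\end{proof}

\emph{Until the end of Section~\ref{S8}, we work in a locally finitely presentable, cosmash associative semi-abelian category $\cC$.}

\subsection{Commutators}
For $K$, $L\leq E$ we write $KL$ for the \defn{Higgins commutator} $[K,L]$, the image of $K\co L\to E$. We recall the following from~\cite{MM} and~\cite[Section~2]{HV}. Cosmash products preserve regular epimorphisms. Commutators are symmetric, monotone and preserved by direct images. A subobject $K$ is an ideal if and only if $KE\leq K$. Lastly, $K(L\vee M)=KL\vee KM\vee[K,L,M]$, where $[K,L,M]$ is the image of $K\co L\co M$.

In $\cC$ we have $(KL)M=[K,L,M]=K(LM)$, so we omit brackets:
\begin{equation}\label{join}
K(L\vee M)=KL\vee KM\vee KLM.
\end{equation}
Commutators also preserve directed joins. It follows that $IL$ is an ideal whenever $I$ is, and that $\gen{K}=K\vee KE$. In particular,
\begin{equation}\label{generated}
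\text{an ideal $K$ of $E$ generates the ideal $K\vee KA$ of $E+A$.}
\end{equation}
For an ideal $J$ and a subobject $K$, there is by~\eqref{join} a largest subobject $(J:K)$ such that $(J:K)K\leq J$. It is an ideal, and $((J:K):L)=(J:KL)$.

An object $M$ is \defn{abelian} when $MM=0$. These objects form an abelian category $\Ab(\cC)$, closed in $\cC$ under subobjects and quotients. Since $KL=0$ implies $\gen{K}L=0$, an abelian subobject generates an abelian ideal; compare the condition~(W) discussed in~\cite{GGHVV}. Hence $A\co M$ is abelian whenever $M$ is.

\begin{lemma}\label{exact}
Let $A$ be an object and $k\colon K\to E$ an ideal.
\begin{enumerate}
\item The image of $k\co A$ is the kernel of $E\co A\to (E/K)\co A$.
\item If $k$ is a split kernel, then $k\co A$ and $k+A$ are monomorphisms.
\end{enumerate}
In particular, $(-)\co A$ preserves split extensions.
\end{lemma}
\begin{proof}
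(1) By~\eqref{generated}, this kernel is the kernel of $K\vee KA\to E\times A$. That map kills $KA$, which is normal in $K\vee KA$, and it is monic on $K$. So its kernel is $KA$.

(2) Let $B=E/K$. We first show that $(B\flat K)\co A\to(K+B)\co A$ is monic. Its kernel maps to zero in $K\co A$, so by (1) it lies in the image of $(K\co B)\co A$. Since $(K\co B)\co A\to (K+B)\co A$ is monic by cosmash associativity, the kernel is zero.

Now $E=(K+B)/J$ and $K=(B\flat K)/J$ for some ideal $J\leq B\flat K$. By (1), $k\co A$ arises from the above monomorphism on dividing both objects by the image of $J\co A$, so it is monic. Then $k+A$ is monic, because $k\co A$ and $k\times A$ are.
\end{proof}

\section{Nil, reduced and negligible objects}\label{S3}

We imitate the Baer radical of a ring. A \defn{chain} is an ordinal-indexed increasing family of ideals $(L_\alpha)_{\alpha\leq\lambda}$ which starts at $0$ and is continuous at limit ordinals. Its \defn{factors} are the objects $L_{\alpha+1}/L_\alpha$. An object is \defn{nil} if it is the top of a chain of its ideals with abelian factors. It is \defn{reduced} if it has no non-zero abelian subobject.

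Both classes are closed under subobjects, quotients of nil objects are nil, and any morphism from a nil object to a reduced one is zero. By repeatedly dividing out abelian ideals, we find in any $E$ a nil ideal $\Nil E$ with reduced quotient $\Red E$. Hence $E$ is nil precisely when all morphisms from $E$ to reduced objects vanish, so sums and extensions of nil objects are nil. Moreover, $\Nil K=K\wedge\Nil E$ for all $K\leq E$. Thus $\Nil$, and by the $3\times3$ lemma also $\Red$, is a functor which preserves split extensions.

\begin{lemma}\label{nil}
If $g\co M$ is a regular epimorphism for all abelian $M$, then so is $g\co A$ for all nil $A$.
\end{lemma}
\begin{proof}
Use induction along a chain in $A$, with Lemma~\ref{exact}(1) at successor ordinals and preservation of filtered colimits at limit ordinals.
\end{proof}

\begin{definition}
An object $N$ is \defn{negligible} if it is nil and $N\co M=0$ for all abelian objects $M$.
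\end{definition}

Lemma~\ref{nil} applied to $0\to N$ gives $N\co N=0$, so $N$ is abelian. Negligible objects are closed under quotients, extensions, filtered colimits and the functors $(-)\co A$. Finite sums of copies of $N$ are products, so $N$ is an abelian cogroup. Hence $\Hom(N,-)$ is a split exact functor to the category $\Ab$ of abelian groups.

\section{Fractions}\label{S4}

The functors $(-)\co M\colon\cC\to\Ab(\cC)$ are split exact, but $\cC$ may have no non-zero abelian objects. Our second source of functors is modelled on the maps from a ring to the fraction field of a domain whose image has a common denominator. The use of a filter of ideals comes from Martindale's ring of quotients~\cite{Martindale}.

Fix a reduced object $R\neq0$ and a maximal filter $\fF$ of non-zero ideals of $R$. An ideal is in $\fF$ as soon as it meets all members of $\fF$ non-trivially. Since $R$ is reduced, it follows that $II'\in\fF$ whenever $I$, $I'\in \fF$.

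\begin{definition}
A \defn{fraction} on $Z$ is a morphism $u\colon Z+R\to E$ whose restriction to some $I\in\fF$, called a \defn{conductor}, is a normal monomorphism. For $I\in\fF$ we put $J_I(u)=(\ker u:I)$. Fractions $u$ and $u'$ on $Z$ are \defn{equivalent} if $J_I(u)=J_I(u')$ for some $I\in\fF$.
\end{definition}

We have $J_{II'}(u)=(J_I(u):I')$, and if $I$ is a conductor then so is $II'$. So this is an equivalence relation, which may be tested at a common conductor. For $\varphi\colon Z'\to Z$, the ideal $J_I(u\circ(\varphi+R))$ is the inverse image of $J_I(u)$. Hence the equivalence classes form a contravariant functor $P$ to pointed sets, the base point being the class of $\gen{0,1}\colon Z+R\to R$.

Let $I$ be a conductor of $u$ and $L\leq Z+R$. If $u(LII)=0$ or $u(LLI)=0$, then $u(LI)$ is an abelian subobject of $u(I)\cong I$, hence zero. So $J_{II}(u)=J_I(u)$, and $(Z+R)/J_I(u)$ is reduced. Also $I\wedge J_I(u)=0$. Therefore the quotient map $Z+R\to (Z+R)/J_I(u)$ is a fraction with conductor $I$ and reduced codomain, equivalent to $u$. We call it the \defn{normalisation} of $u$ at $I$.

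\begin{proposition}\label{fractions}
Let $K$ be an ideal of $Z$.
\begin{enumerate}
\item A fraction $u$ on $Z$ represents the base point if and only if $u(ZI)=0$ for some $I\in\fF$.
\item The map $P(Z/K)\to P(Z)$ is injective, and its image consists of the classes which restrict to the base point of $P(K)$.
\item On the remaining classes, $P(Z)\to P(K)$ is injective.
\item If $K$ is a split kernel, then $P(Z)\to P(K)$ is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may take $I$ to be a conductor. The condition says that $Z\leq J_I(u)$, and it holds for $\gen{0,1}$. When it holds, $J_I(u)$ is determined by its intersection with $R$. This is the ideal $(0:I)$ of $R$, whatever $u$ is.

(2) Inverse images of ideals along a regular epimorphism determine those ideals, which gives injectivity. If $u(KI)=0$ for a conductor $I$, then the normalisation at $I$ kills $K$, so it comes from $Z/K$.

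(3) Let $u$ have conductor $I$, and suppose that $u|_K$ is not the base point. There is a unique ideal $I_K\leq I$ of $R$ with $u(I_K)=u(KI)$. If $I_K\wedge I'=0$ for some $I'\in\fF$, then $u(KII')=0$, against (1). So $I_K\in\fF$, and
\[
J_{I_K}(u)=(J_I(u):K).
\]
Both $I_K$ and this ideal are determined by $J_I(u|_K)$. Indeed, $I_K$ may be computed in the normalisation of $u|_K$; and by~\eqref{generated}, each commutator $LK$ in $Z+R$ lies in the image of $K+R$. This proves the claim.

(4) Let $u\colon K+R\to E$ be normalised at $I$ and not the base point. By Lemma~\ref{exact} we have $K+R\leq Z+R$, and $H=K\vee KR$ is an ideal of both. Put $J=H\wedge\ker u$, so that $H/J$ is reduced. The subobject $L=J(Z+R)$ of $H$ satisfies $LL\leq LH\leq JH\leq J$. So $L\leq J$, and $J$ is an ideal of $Z+R$.

Let $u'$ be the quotient of $Z+R$ by $(J:H)$. Since $\ker u\leq(J:H)$, its restriction to $K+R$ is of the form $vu$. Since $H/J$ is reduced, $H\wedge(J:H)=J$, so $v$ is monic on $u(H)$. Define the ideal $I'\leq I$ of $R$ by $u(I')=u(HI)\leq u(H)$. It contains $I_K$, so it lies in $\fF$. Now $u'$ is monic on $I'$, and $u'(I')=u'(H)u'(I)$ is an ideal. Hence $u'$ is a fraction, and $J_{I'}(vu)=J_{I'}(u)$.
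\end{proof}

Let $\tilde P(Z)$ be the free abelian group on $P(Z)$ modulo the base point. By Proposition~\ref{fractions}, $\tilde P\colon\cC\to\Ab^{\mathrm{op}}$ is split exact. It is also \defn{right exact}: it sends a short exact sequence to a right exact sequence. It vanishes on nil objects, because normalisations have reduced codomains.

\begin{lemma}\label{detect}
If $\tilde P(\varphi)=0$ for all choices of $R$ and $\fF$, then $\varphi\colon Z\to E$ has a nil image.
\end{lemma}
\begin{proof}
Let $q\colon E\to R=\Red E$ be the quotient map. If $q\varphi\neq0$, choose $\fF$ containing $\gen{q\varphi Z}$. Then $(q\varphi Z)I\neq0$ for all $I\in\fF$, so the fraction $\gen{q,1}$ on $E$ does not restrict to the base point.
\end{proof}

\section{Weak equivalences}\label{S5}

\begin{definition}
A functor from $\cC$ to an abelian category is \defn{admissible} if it is split exact, right exact and zero on negligible objects. A \defn{weak equivalence} is a morphism inverted by all admissible functors.
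\end{definition}

The functors $\tilde P$, and $(-)\co M$ for $M$ abelian, are admissible. So an object is negligible if and only if all admissible functors kill it. If $T$ is admissible, then so is $T((-)\co A)$. By~\eqref{sum}, weak equivalences are therefore stable under $(-)+A$.

For $g\colon Z\to E$ we write $i$, $j\colon E\to E+_ZE$ for its cokernel pair, and $\Omega_g$ for the kernel of the codiagonal $\nabla\colon E+_ZE\to E$.

\begin{lemma}\label{weq}
Let $g\colon Z\to E$ be a weak equivalence and $I$ an ideal of $Z$.
\begin{enumerate}
\item The kernel of $g$ is nil. If $Z$ is nil, then so is $E$.
\item If $I$ is nil, then $gI$ is an ideal of $E$.
\item For admissible $T$, the map $TI\to T\gen{gI}$ is epic.
\item Pushouts of $g$ are weak equivalences, and $\Omega_g$ is negligible.
\item If $M\to Q\rightleftarrows Z$ is a split extension with $M$ abelian, then $M\to Q+_ZE\rightleftarrows E$ is a split extension.
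\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma~\ref{detect}. In (2), $g\co I$ is a regular epimorphism by Lemma~\ref{nil}, so $(gI)E=g(IZ)\leq gI$. For (3), note that $\gen{gI}$ is a quotient of $E\flat I$, that $Z\flat I\to E\flat I$ is a weak equivalence, and that $Z\flat I\to\gen{gI}$ factors through $I$.

(4) By (3), $Z/I\to E/\gen{gI}$ is a weak equivalence. The pushout of $g$ along $Z\to A$ is a quotient of this kind of $g+A$, the ideal being the kernel of $Z+A\to A$. In particular $i$ is a weak equivalence, so admissible functors kill $\Omega_g$.

(5) Write $Q=(M+Z)/J$ and $M=(Z\flat M)/J$. The object $Z\flat M=\gen{M}$ is abelian, and $Z\flat M\cong E\flat M$ because $g\co M$ is invertible. By (2), $J$ remains an ideal in $M+E$. So $Q+_ZE=(M+E)/J$, whose kernel over $E$ is $(E\flat M)/J=M$.
\end{proof}

\begin{lemma}\label{devissage}
Let the inclusion $Z\leq E$ be a weak equivalence and $I$ a non-zero ideal of $Z$. Then $\gen{I}$ contains a non-zero ideal of $E$ which is negligible or contained in $Z$.
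\end{lemma}
\begin{proof}
If $I\wedge\Nil Z\neq0$, this ideal will do by Lemma~\ref{weq}(2). Otherwise the quotient map $q\colon Z\to R=\Red Z$ is monic on $I$. Choose $\fF$ containing $qI$. Since $P(E)\to P(Z)$ is surjective, some fraction $u=\gen{z,x}$ on $E$ has a conductor $I'\leq qI$ with $J_{I'}(u|_Z)=J_{I'}(\gen{q,1})$. After normalising $u$ at $I'$, its restriction $u|_Z$ factors through $\gen{q,1}$, so $z|_Z=xq$.

Thus $z$ maps $I''=I\wedge q^{-1}I'$ isomorphically onto the ideal $x(I')$. Hence $\gen{I''}$ is a split extension of $I''$ with kernel $N=\gen{I''}\wedge\ker z$, which is an ideal of $E$. By Lemma~\ref{weq}(3), admissible functors kill $N$. Take $N$ if it is non-zero, and $I''$ otherwise.
\end{proof}

\begin{proposition}\label{chain}
Let $g\colon Z\to E$ be a weak equivalence and $I$ an ideal of $Z$. Then $\gen{gI}$ is the top of a chain $(L_\alpha)$ of ideals of $E$ in which each factor $L_{\alpha+1}/L_\alpha$ is negligible or contained in the image $Z_\alpha$ of $Z$ in $E/L_\alpha$.
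\end{proposition}
\begin{proof}
We construct the chain so that, in addition, $L_\alpha/\gen{L_\alpha\wedge gZ}$ is negligible. Then
\[
Z_\alpha\to E/\gen{L_\alpha\wedge gZ}\to E/L_\alpha
\]
is a composite of weak equivalences. As long as $L_\alpha\neq\gen{gI}$, Lemma~\ref{devissage} applied to the image of $I$ in $Z_\alpha$ provides $L_{\alpha+1}$. The additional condition persists, because negligible objects are closed under quotients, extensions and filtered colimits.
\end{proof}

\section{Injectivity of linear equivalences}\label{S6}

\begin{definition}
A \defn{linear equivalence} is a morphism inverted by all split exact functors from $\cC$ to abelian categories.
\end{definition}

We allow these abelian categories to belong to a larger universe, since a colimit over a large preorder occurs in Section~\ref{S8}. Linear equivalences are weak equivalences. They are stable under endofunctors which preserve split extensions, and under $(-)+A$.

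\begin{proposition}\label{injective}
Every linear equivalence $f\colon X\to Y$ is a monomorphism.
\end{proposition}
\begin{proof}
Let $\Ph E$ be the largest $L\leq E$ such that $L\co M\to E\co M$ is zero for all abelian $M$. It exists, being the intersection of the subobjects $E\wedge(0:M)$ computed in $E+M$. This defines a subfunctor of the identity. By Lemma~\ref{exact}(2), $\Ph K=K\wedge\Ph E$ for any split kernel $K\leq E$, so $\Ph$ preserves split extensions.

Put $S_0=\Nil$ and $S_{\alpha+1}=\Ph\circ S_\alpha$, with intersections at limit ordinals. On each object this sequence stabilises, say at $SE$. All these functors preserve split extensions. Since $\Ph(SE)=SE$, the nil object $SE$ is negligible, hence abelian. So $S$ is a split exact functor to $\Ab(\cC)$, and $Sf$ is invertible.

It remains to see that $K=\ker f$ lies in each $S_\alpha X$. For $\alpha=0$ this is Lemma~\ref{weq}(1), and limit ordinals are clear. If $K\leq S_\alpha X$ and $M$ is abelian, then
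\[
K\co M\to S_\alpha X\co M\to S_\alpha Y\co M
\]
is zero, while the second map is invertible. So $K\leq S_{\alpha+1}X$.
\end{proof}

\section{Closed morphisms}\label{S7}

A morphism $g\colon Z\to E$ is \defn{closed} if its image is a regular subobject or, equivalently, is the equaliser of $i$ and $j$ (the \emph{dominion} of $g$, in Isbell's terminology). It is \defn{tame} if it is a weak equivalence all of whose pushouts are closed. We shall see that $\Omega_g$ then behaves like a linear quotient ``$E/Z$''.

\begin{lemma}\label{step}
Let $g\colon Z\to E$ be such that $\Omega_g$ is negligible. Let $L$ be an ideal of $E$ which is \textup{(a)} contained in $gZ$, or \textup{(b)} negligible. Write $\bar g\colon Z\to E/L$.
\begin{enumerate}
\item The kernel of the regular epimorphism $\Omega_g\to\Omega_{\bar g}$ is zero in case \textup{(a)}. In case \textup{(b)} it is the image of $j|_L-i|_L\in\Hom(L,\Omega_g)$.
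\item If $g$ is closed, then so is $\bar g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q=E+_ZE$. By~\eqref{join}, both $iL$ and $jL$ are ideals of $Q$. In case (a), use $iL=jL$ and $Q=iE\vee jE$. In case (b), use $L\co\Omega_g=0$ and $Q=iE\vee\Omega_g=jE\vee\Omega_g$. So the cokernel pair of $\bar g$ is $Q/(iL\vee jL)$, and the kernel in (1) is that of $\nabla\colon iL\vee jL\to L$. This gives (1), since in case (b) the join is the image of $L+L=L\times L$.

Let $e\colon D\to E$ be the inverse image of the dominion of $\bar g$. Then $ie$ and $je$ agree modulo $iL\vee jL$. Congruences permute, so after precomposing $e$ with a regular epimorphism we find $w\colon D\to Q$ which agrees with $ie$ modulo $iL$ and with $je$ modulo $jL$. Since $iL\leq iE$ and $jL\leq jE$, it factors through both $i$ and $j$. Thus $i\nabla w=w=j\nabla w$, and $\nabla w$ factors through $gZ$. As $\nabla w$ agrees with $e$ modulo $L$, this proves (2).
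\end{proof}

\begin{lemma}\label{tame}
A weak equivalence $g$ is tame as soon as all $g+A$ are closed.
\end{lemma}
\begin{proof}
As in Lemma~\ref{weq}(4), it suffices that $Z/I\to E/\gen{gI}$ be closed whenever $g$ is a closed weak equivalence. This follows by induction along the chain of Proposition~\ref{chain}, using Lemma~\ref{step}(2) and the stability of closed morphisms under filtered colimits.
\end{proof}

\begin{lemma}\label{amalgam}
If $g\colon Z\to E_1$ and $h\colon Z\to E_2$ are tame, then so is their \defn{amalgam} $m\colon Z\to E=E_1+_ZE_2$. Moreover, $\Omega_g\to\Omega_m$ is monic.
\end{lemma}
\begin{proof}
Let $g'\colon E_2\to E$ and $h'\colon E_1\to E$ be the pushouts of $g$ and $h$. The cokernel pair of $g'$ is $(E_1+_ZE_1)+_{E_1}E$. So $\Omega_g\to\Omega_m\to\Omega_{g'}$ is invertible by Lemma~\ref{weq}(5), which gives the last claim. Consequently, $\nabla$ and $E_1+_ZE_1\to E+_ZE$ are jointly monic.

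The dominion of $m$ lies in that of $h'$, which is $h'E_1$. By the above, its inverse image in $E_1$ lies in the dominion $gZ$ of $g$. So $m$ is closed. Finally, pushouts of $m$ are amalgams of pushouts of $g$ and $h$.
\end{proof}

The next result is our substitute for Milnor patching; compare~\cite{Ferrand}.

\begin{proposition}\label{patch}
Let $(g_K,g,g_B)$ be a morphism of split extensions from $K\to Z\rightleftarrows B$ to $K'\to E\rightleftarrows B'$, where $g$ is a tame monomorphism. Then $g_K$ is tame, and $\Omega_{g_K}\to\Omega_g\rightleftarrows\Omega_{g_B}$ is a split extension.
\end{proposition}
\begin{proof}
By split exactness, $g_K$ is a weak equivalence. For any $A$, the dominion of $g_K+A$ lies in $G\wedge(K'+A)\leq E+A$, where $G$ is the image of $g+A$. The regular epimorphism $Z+A\to G$ commutes with the idempotents, so it maps $K\vee KA$ onto the kernel of $G\to B'+A$. Since $K'+A$ maps into $A\leq B'+A$, we see that $G\wedge(K'+A)$ lies in the image of $K+A$. So $g_K$ is tame by Lemma~\ref{tame}.

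Take a chain $(L_\alpha)$ for $g$ and $I=K$ as in Proposition~\ref{chain}. Admissible functors kill $K'/\gen{gK}$, so we may add $K'$ as a last term $L_\lambda$. Write $\Omega'_\alpha$ and $\Omega_\alpha$ for the objects $\Omega$ of $K\to K'/L_\alpha$ and $Z\to E/L_\alpha$. The latter morphism is closed, by induction as in Lemma~\ref{tame}. Since $g_B$ is monic, its image $Z_\alpha$ meets $K'/L_\alpha$ in the image of $K$.

We compare the kernels of $\Omega'_\alpha\to\Omega'_{\alpha+1}$ and $\Omega_\alpha\to\Omega_{\alpha+1}$ by means of Lemma~\ref{step}(1). If $L=L_{\alpha+1}/L_\alpha$ lies in $Z_\alpha$, both are zero. If $L$ is negligible, both are quotients of $L$. The second is $L/(L\wedge Z_\alpha)$ by closedness, and $L\wedge Z_\alpha$ already vanishes in the first. So in both cases the comparison map is invertible. By transfinite induction, so is
\[
\ker(\Omega'_0\to\Omega'_\lambda)\to\ker(\Omega_0\to\Omega_\lambda).
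\]
This is the claim, because $\Omega'_\lambda=0$ and $\Omega_\lambda=\Omega_{g_B}$.
\end{proof}

\section{Surjectivity of linear equivalences}\label{S8}

\subsection{Preparatory results}
Let $\cD$ be either the category of nil objects or the category of reduced objects. A \defn{cover} of $Z\in\cD$ is a tame morphism $g\colon Z\to E$ whose pushouts along all morphisms of $\cD$ are monic. We do not ask that $E\in\cD$.

In the reduced case, every tame morphism with domain in $\cD$ is a cover, by Lemma~\ref{weq}(1). In the nil case, it is a cover if and only if $g+A$ is monic for all nil $A$. Indeed, the kernel of $Z+A\to A$ then remains an ideal in $E+A$, by Lemma~\ref{weq}(2).

In both cases, covers are stable under pushouts along morphisms of $\cD$. They are stable under amalgams by Lemma~\ref{amalgam}; in the nil case we use here that their codomains are nil. If $g$ in Proposition~\ref{patch} is a cover, then so is $g_K$, by the above criteria and Lemma~\ref{exact}(2).

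Fix a negligible object $N$, and put $H=\Hom(N,-)$. For a cover $g\colon Z\to E$, let
\[
H^1(g)=\operatorname{coker}\bigl(d\colon HE\to H\Omega_g\bigr),\qquad d=Hj-Hi.
\]
This group is functorial in commutative squares. It is a form of \v{C}ech cohomology.

\begin{lemma}\label{homotopy}
Any two morphisms $u$, $v\colon E\to E'$ under $Z$, between covers $g$ and $g'$, induce the same map $H^1(g)\to H^1(g')$.
\end{lemma}
\begin{proof}
Let $c\in H\Omega_g$. For $a$, $b\colon E\to A$ which agree on $Z$, put $c(a,b)=\gen{a,b}\circ c\in HA$, so that $c(a,a)=0$. We claim that
\[
c(a,b)+c(b,b')=c(a,b').
\]
It suffices to treat the three coprojections of $A=E+_ZE+_ZE$. The equation holds after applying either codiagonal $A\to E+_ZE$. These two maps are jointly monic: by Lemma~\ref{weq}(5), the kernel of the first is a copy of $\Omega_g$, on which the second is monic. This proves the claim. Expanding $c(iu,jv)$ in two ways now gives $c(iv,jv)-c(iu,ju)=d(c(u,v))$.
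\end{proof}

Say that $g'$ \defn{refines} $g$ if there is a morphism $E\to E'$ under $Z$. The covers of $Z$ form a directed preorder, and we define $H^1Z$ as the colimit of the groups $H^1(g)$. Pushouts of covers make $H^1$ a functor on $\cD$.

\begin{proposition}\label{H1}
The functor $H^1$ is split exact.
\end{proposition}
\begin{proof}
Let $e$ be an idempotent on $Z\in\cD$ with kernel $K$. We must identify $H^1K$ with the kernel of $H^1e$. An \emph{equivariant cover} is a cover $g\colon Z\to E$ with an idempotent $e'$ on $E$ such that $e'g=ge$. It induces a cover $g_K\colon K\to\ker e'$. By Proposition~\ref{patch} and split exactness of $H$, the group $H^1(g_K)$ is the kernel of the idempotent which $e'$ induces on $H^1(g)$. That idempotent is compatible with $H^1e$, and amalgams of equivariant covers are equivariant. So we may pass to the colimit once we check two cofinality statements.

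First, any cover $K\to K_1$ is refined by some $g_K$. Take the pushout $g\colon Z\to Z+_KK_1$, with $e'$ equal to $ge$ on $Z$ and to $0$ on $K_1$.

Secondly, any cover $g\colon Z\to E$ is refined by an equivariant one. Let $g_1\colon Z\to E_1$ be its pushout along $e$, with $\pi\colon E\to E_1$ such that $\pi g=g_1e$. The equations $e_1\pi=\pi$ and $e_1g_1=g_1e$ define an idempotent $e_1$ on $E_1$. Then $\gen{\pi,e_1}\colon E+_ZE_1\to E_1$, followed by the coprojection, makes the amalgam of $g$ and $g_1$ equivariant.
\end{proof}

\subsection{Result and proof}
We now have all the functors we need.

\begin{theorem}\label{conservative}
In a locally finitely presentable, cosmash associative semi-abelian category, every linear equivalence is an isomorphism.
\end{theorem}
\begin{proof}
Let $f\colon X\to Y$ be a linear equivalence. Then so are $\Nil f$ and $\Red f$, and by the short five lemma it suffices to treat these. So we assume that $X$, $Y\in\cD$, for one of the two choices of $\cD$. By Proposition~\ref{injective} we may write $X\leq Y$. Suppose that $X\neq Y$.

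\emph{Step 1: a non-trivial cover inside $Y$.} Let $C$ be the largest ideal of $Y$ contained in $X$. Then $X/C\leq Y/C$ is a weak equivalence, and $Y/C$ has a non-zero negligible ideal $L$. Indeed, if $X/C=0$ we take $Y/C$ itself, and otherwise we use Lemma~\ref{devissage} and maximality of $C$. By Lemma~\ref{weq}(2), $L\wedge(X/C)$ is an ideal of $Y/C$, so it is zero. Define $X_1\leq Y$ by $X_1/C=L\vee(X/C)$. Then $X_1/C$ is a split extension of $X/C$ with kernel $L$.

We claim that the proper inclusion $g\colon X\to X_1$ is a cover. If $T$ is admissible, then $Tg$ is monic because $Tf$ is. It is epic by right exactness, since $T(X/C)\cong T(X_1/C)$. Next, for any $A$, the ideal $C\vee CA$ of $X_1+A$ lies in the image of $g+A$. This image is therefore the inverse image of the split subobject $X/C+A$ of $X_1/C+A$, hence regular. So $g$ is tame by Lemma~\ref{tame}. Finally, $g+A$ is monic, because $f+A$ is monic by Proposition~\ref{injective}.

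\emph{Step 2: a non-zero class.} Since $g$ is a closed monomorphism and not invertible, $N=\Omega_g$ is a non-zero negligible object. Define $H$ and $H^1$ by means of this $N$. As $Hf$ is bijective, $HX=HX_1=HY$. Let $\xi\in H^1X$ be the class of $1_N\in H\Omega_g$.

Suppose that $\xi=0$. Then there is an amalgam $m\colon X\to E$ of $g$ with another cover, such that the image of $1_N$ in $H\Omega_m$ is $db$ for some $b\in HE$. Since $\Omega_g$ maps to zero in $E+_{X_1}E$, the morphism $b$ equalises the cokernel pair of the cover $X_1\to E$. So $b\in HX_1=HX$, and $db=0$. But $\Omega_g\to\Omega_m$ is monic by Lemma~\ref{amalgam}, so $1_N=0$, which is false. Hence $\xi\neq0$.

\emph{Step 3.} The pushout of $g$ along itself has the retraction $\nabla$, so it is refined by the identity cover of $X_1$. Thus $\xi$ vanishes in $H^1X_1$, and hence in $H^1Y$. On the other hand, $H^1f$ is invertible, since by Proposition~\ref{H1} the composite of $H^1$ with $\Nil$ or $\Red$ is split exact on $\cC$. This contradiction shows that $X=Y$.
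\end{proof}

\section{Cosmash and tensor}\label{S9}

\begin{theorem}\label{main}
For a small semi-abelian category $\cC_0$, the following are equivalent:
\begin{enumerate}
\item $\cC_0$ is cosmash associative;
\item each functor $(-)\co A\colon\cC_0\to\cC_0$ preserves split extensions;
\item there are an abelian category $\cA$ with a biadditive symmetric monoidal structure, and a conservative functor $F\colon\cC_0\to\CA(\cA)$ which preserves finite sums and split extensions.
\end{enumerate}
In that case $F(X\co Y)\cong FX\otimes FY$, and $\cA$ may be chosen to be a closed symmetric monoidal Grothendieck category.
\end{theorem}
\begin{proof}
Lemmas~\ref{ind} and~\ref{exact} show that (1) implies (2). Conversely, $X\co Y$ is the iterated kernel of two commuting idempotents on $X+Y$. Under (2), $(X\co Y)\co Z$ is thus the corresponding iterated kernel in $(X+Y)\co Z$, which is $X\co Y\co Z$.

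Assume (3). The sum of $U$ and $V$ in $\CA(\cA)$ is $U\oplus V\oplus(U\otimes V)$. Hence $U\co V=U\otimes V$, and $(U\co V)\co W$ maps isomorphically onto the summand $U\otimes V\otimes W=U\co V\co W$ of $U+V+W$. Since $F$ preserves sums and kernels of idempotents, it preserves binary and ternary cosmash products and the comparison map between them. As it is conservative, (1) follows.

Now assume (1) and (2). We construct $F$ in three steps.

\emph{Coherence.} By~\eqref{flat} and Lemma~\ref{exact}(2), each $(X\co Y)+A\to X+Y+A$ is monic. By induction, every bracketed cosmash product of $X_1$, \dots, $X_n$ embeds in $X_1+\dots+X_n$. The symmetry and associativity isomorphisms commute with these embeddings, so they satisfy the pentagon, hexagon and involution axioms. Each $X$ carries the natural multiplication $\nabla\iota\colon X\co X\to X$, which is commutative. It is associative, because both triple products are restrictions of $X+X+X\to X$.

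\emph{The universal split exact functor.} Let $\cB$ be the preadditive category freely generated by the category $\cC_0$ and an arrow $r$ for each split extension $(k,p,s)$, subject to $rk=1$ and $kr+sp=1$. Split exact functors on $\cC_0$ extend uniquely to additive functors on $\cB$. Natural transformations extend too, because $r$ is determined by $k$, $p$ and $s$. Applying this in each variable, we extend $\co$ to a biadditive functor on $\cB$, together with its symmetry and associativity isomorphisms.

Adjoin to $\cB$ a unit object with endomorphism ring $\Z$ and no other non-zero morphisms. This gives a symmetric monoidal category $\cB_+$. Let $\cA$ be the Grothendieck category of additive functors $\cB_+^{\mathrm{op}}\to\Ab$. Day convolution~\cite{Day} makes it closed symmetric monoidal, in such a way that the Yoneda embedding is strong symmetric monoidal. Let $FX$ be the functor represented by $X$, with the above multiplication.

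\emph{Properties of $F$.} It preserves split extensions, since kernels in $\CA(\cA)$ are computed in $\cA$. In particular $F0=0$. The comparison $FX+FY\to F(X+Y)$ is the isomorphism~\eqref{sum}, because the multiplication of $X+Y$ restricts to $\iota$ on $X\co Y$. Finally, if $Ff$ is invertible, then $f$ is invertible in $\cB$, so all split exact functors on $\cC_0$ invert it. In particular $f$ is a linear equivalence in $\Ind(\cC_0)$. By Lemma~\ref{ind} and Theorem~\ref{conservative}, it is an isomorphism.
\end{proof}

\section{Examples and counterexamples}\label{S10}

The functor $F$ just constructed is faithful as soon as some split exact functor on $\cC_0$ is. The forgetful functor of a variety of algebras over a ring is such. In general, however, Theorem~\ref{main} cannot be improved in this way.

\begin{example}[No faithful representation]\label{not faithful}
Let $\cV$ be the following two-sorted semi-abelian variety, whose objects are special stable crossed modules~\cite{Conduche}. An object consists of an abelian group $A$, a group $G$, a homomorphism $\partial\colon A\to G$ and an alternating biadditive map $\{-,-\}\colon G\times G\to A$ such that
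\[
\partial\{x,y\}=xyx^{-1}y^{-1},\qquad\{\partial a,x\}=0.
\]
The assignment $(A,G)\mapsto\bar G=G/\partial A$ is a split exact functor to $\Ab$. Put $W=\bar G\otimes\bar G'$. The sum of $(A,G)$ and $(A',G')$ is $(A\oplus A'\oplus W,\,G\times G'\times W)$, where
\begin{align*}
(x,x',w)(y,y',v)&=(xy,\,x'y',\,w+v-\bar y\otimes\bar x'),\\
\{(x,x',w),(y,y',v)\}&=(\{x,y\},\,\{x',y'\},\,\bar x\otimes\bar y'-\bar y\otimes\bar x').
\end{align*}
So their cosmash product is the abelian object $D(W)=(W,W)$, with $\partial=1$ and zero bracket. Condition (2) of Theorem~\ref{main} holds, and $\cV$ is cosmash associative.

Let $U=(0,\Z)$, and let $x$, $y$ be the generators of $U+U$. The twist acts on $U\co U=D(\Z)$ as $-1$. Let $\mu$, $\mu'\colon U\to U+U$ pick out $xy$ and $yx$, and let $\kappa\colon U\to D(\Z)$ pick out $1$. Any split exact functor $T$ preserves finite products, so it is additive on abelian objects. By~\eqref{sum} there is $\theta\colon TU\to TD(\Z)$ with
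\[
T\mu=(1,1,\theta),\qquad\text{and hence}\qquad T\mu'=(1,1,-\theta).
\]
Since $xy=\partial\{x,y\}\cdot yx$, the morphism $\mu$ is the composite of $(\kappa,1)\colon U\to D(\Z)\times U$ with a morphism which restricts to $\iota$ and $\mu'$. So $\theta=T\kappa-\theta$, that is, $T\kappa=2\theta$. Therefore $T$ kills the non-zero morphism
\[
U\xrightarrow{\ \kappa\ }D(\Z)\to D(\Z/2).
\]
Take for $\cC_0$ a skeleton of the countable objects of $\cV$. No functor as in (3) is faithful. Being conservative, none of them preserves all kernels either.
\end{example}

Even for a variety of algebras over a field, the commutative multiplication provided by Theorem~\ref{main} need not be the given one.

\begin{example}[A hidden multiplication]
Let $A$ be the algebra over $\mathbb{F}_2$ with basis $a$, $b$ and
\[
aa=b,\qquad ab=b,\qquad ba=0,\qquad bb=a.
\]
It is not commutative, and $(aa)a\neq a(aa)$. Since $(a+b)(a+b)=a$, it has no one-dimensional subalgebra. An automorphism fixes the only non-square $a+b$ as well as its square, so it is the identity.

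The variety generated by $A$ is locally finite, and its finite members are quotients of subalgebras of the powers $A^n$. Such a subalgebra is a subdirect product of copies of the simple algebra $A$, hence a power of $A$. The ideals of $A^n$ are the sums of its factors. So the finite members are the $A^n$, and each morphism $A^n\to A$ is zero or a projection. As in Hu's duality~\cite{Hu}, the finite members thus form a category dual to that of finite pointed sets. The same holds for Boolean rings without unit, so by passing to ind-completions we see that the two varieties are equivalent. Boolean rings are cosmash associative~\cite{RVV}; hence so is the variety generated by $A$.

In particular, the result of~\cite{RVV} that cosmash associativity forces commutativity and associativity over infinite fields does not extend to finite fields.
\end{example}

The question about groups needs only the exactness of the cosmash product.

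\begin{proposition}
A variety of groups is cosmash associative if and only if it is abelian.
\end{proposition}
\begin{proof}
In an abelian variety all cosmash products vanish. Conversely, in a cosmash associative variety each element has an abelian normal closure. So its groups are $2$-Engel, hence nilpotent of class at most $3$ by Levi's theorem~\cite{Levi}.

Let $U$ be the free group of rank one in the variety. Then $B=U\co U$ is the derived subgroup of $U+U$, and it is a finitely generated abelian group. If $B\neq0$, it maps onto some $\Z/p$. Now $U\co(-)$ is additive and right exact on the abelian members of the variety, so $U\co\Z/p=B/pB$ maps onto $\Z/p$. Hence so does $U\co(U\co(U\co U))$. But this group embeds in $U+U+U+U$ as a commutator of weight four, so it is trivial. Thus $B=0$.
\end{proof}

\section{Final remarks}\label{S11}

\subsection{A transfer principle}
Any finite diagram in a semi-abelian category lies in a small full subcategory closed under finite limits and colimits. So Theorem~\ref{main} may be used in the manner of an embedding theorem. Consider a morphism built from such a diagram by means of finite sums and kernels of split epimorphisms. If it is invertible for all diagrams of that shape in all categories $\CA(\cA)$, then it is invertible in every cosmash associative semi-abelian category.

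\subsection{Further questions}
Theorem~\ref{main} does not describe the image of $F$, nor does it list the cosmash associative varieties over a finite field by their identities. Which additional structure on the algebras $FX$ is needed to recover $\cC_0$? And is there an intrinsic condition which says when $F$ is faithful? The obstruction in Example~\ref{not faithful} appears at the prime $2$, and we do not know whether other primes give rise to similar ones.

\end{document}
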